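\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal estimation of the null distribution\\ when the nulls are a minority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efron's empirical null is fitted to Gaussian test statistics, an unknown subset of which have arbitrarily shifted means. Its optimality theory requires the nulls to be a majority. We remove this requirement, in every dimension $d$. When only a fraction $\alpha$ of $n$ statistics is null, the null mean has to be estimated by a list of $O(1/\alpha)$ candidates. For $L=\log(1/\alpha)$ and $n\ge(d/\alpha)^C$, we construct a polynomial-time list estimator whose squared error is of order at most
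\[
\min\Big\{L,\ \frac{L^2}{\log n}+\frac{1}{\sqrt{\alpha\log^3 n}}\Big\},
\]
with no assumption on the nonnull effects. For small $\alpha$ and $d\gtrsim1/\alpha$ we prove matching lower bounds, outside one crossover window in which a factor of at most $L$ remains. The rate has a shape not seen in the majority case. Error $\sqrt L$ is reached with polynomially many observations and in polynomial time, which statistical query algorithms cannot do under Huber contamination. The error then stays at this order until $n$ is exponential in a power of $1/\alpha$. After that it tends to zero, first like $(\log n)^{-3/4}$ and finally like $(\log n)^{-1/2}$.
\end{abstract}

\section{Introduction}

Suppose we observe
\begin{equation}\label{model}
X_j=\eta_j+Z_j,\qquad \eta_j\sim G=\alpha\delta_\theta+(1-\alpha)Q,\qquad Z_j\sim N(0,I_d),\qquad j=1,\dots,n,
\end{equation}
where all the $\eta_j$ and $Z_j$ are independent. The null distribution is $N(\theta,I_d)$, and $\theta\in\R^d$ is to be estimated. The distribution $Q$ of the nonnull means is unknown and arbitrary. The noise covariance is known and has been scaled to the identity, and $\alpha$ is a known lower bound on the null proportion.

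We study the case $\alpha\le1/2$. Here $G$ may have $\lfloor1/\alpha\rfloor$ atoms of mass $\alpha$, and any of them could be the null. An estimator is therefore a finite set $\hat\Theta\subset\R^d$, and its loss is $\dist(\theta,\hat\Theta)=\min_{\nu\in\hat\Theta}\|\nu-\theta\|$. We ask how small the loss can be for a list of the unavoidable size $O(1/\alpha)$, and whether the best list can be computed.

\subsection{Robust statistics}

Estimation by a list when most observations are outliers was introduced to high-dimensional robust statistics by Charikar, Steinhardt and Valiant \cite{CSV}. In the Huber version of (\ref{model}) the outliers are arbitrary points, with no Gaussian noise added. For that version, Diakonikolas, Kane and Stewart \cite{DKS} established two barriers. The optimal error is of order $\sqrt{\log(1/\alpha)}$ however large $n$ is. Moreover, a statistical query algorithm with error $O(\alpha^{-1/t})$ needs exponentially many queries or queries of accuracy $d^{-\Omega(t)}$. The optimal error thus appears to be out of reach of a fixed polynomial in $d$ and $1/\alpha$.

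The contamination in (\ref{model}) is known as mean-shift, or noise-oblivious, contamination. When the inliers are a majority, it permits consistent estimation. Diakonikolas, Iakovidis, Kane and Pittas \cite{DIKP} achieved this in polynomial time in $\R^d$, and other noise laws are treated in \cite{DIKL,KKLZ}. The algorithm of \cite{DIKP} reduces the dimension by reweighted second moments and then searches exhaustively. For small $\alpha$, this approach leaves a search that is exponential in a power of $1/\alpha$.

A different literature assumes that $G$ has only $k$ atoms. Li and Liu \cite{LL} cluster such mixtures in polynomial time at separation $(\log k)^{1/2+c}$. Diakonikolas and Kane \cite{DK} reach separation $\sqrt{\log k}$ when the distances between atoms are comparable. See \cite{DD} for recent work on density estimation. The implicit moment methods of \cite{LL,DK} rest on moment matrices having rank at most $k$, which fails for arbitrary $Q$.

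\subsection{Large-scale inference}

Efron \cite{Efron04,Efron08} argued that the null distribution in a large testing problem should be estimated from the data. Jin and Cai \cite{JC,CJ} gave consistent estimators under regularity conditions on $Q$. Kotekal and Gao \cite{KG} removed those conditions and found the minimax rate for $d=1$ up to the boundary $\alpha=1/2$. For a fixed $\alpha\in(1/2,1)$ their rate for $\theta$ is $(\log n)^{-1/2}$. Confidence intervals in this model are studied in \cite{WCG}.

The majority assumption in \cite{KG} makes $\theta$ identifiable, but it need not be plausible. For highly polygenic traits, a large share of the variants may have nonzero effects \cite{BLP}. When each case carries $d$ statistics, a case is null only if all $d$ effects vanish, which makes a null majority harder still to defend. It is then important to know whether the Gaussian form of the data continues to help below $\alpha=1/2$. To our knowledge, neither the minimax rate nor an efficient estimator was known there.

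\subsection{Main contribution}

Write $L=\log(1/\alpha)$ and $\Lambda=(\alpha\log^3n)^{-1/2}$. Let $\epsilon^*$ be the smallest error that a list of at most $C/\alpha$ points can guarantee with probability $0.99$, uniformly in $\theta$ and $Q$, where $C$ is a large universal constant. For $n\ge(d/\alpha)^C$ we prove
\begin{equation}\label{bounds}
\frac{L^2}{\log n}+\log(1+\Lambda)\ \lesssim\ (\epsilon^*)^2\ \lesssim\ \min\Big\{L,\ \frac{L^2}{\log n}+\Lambda\Big\}.
\end{equation}
The upper bound (Theorem \ref{thm:upper}) holds for all $d$ and all $\alpha\le1/2$, and is attained in polynomial time. The lower bound (Theorem \ref{thm:lower}) holds for $\alpha$ below a universal constant and $d\gtrsim1/\alpha$. In that range, for any fixed $\gamma>0$,
\begin{equation}\label{rate}
(\epsilon^*)^2\asymp
\begin{cases}
L&\text{if }\log n\le\alpha^{-1/3+\gamma},\\[2pt]
\alpha^{-1/2}(\log n)^{-3/2}&\text{if }\alpha^{-1/3}\le\log n\le(\alpha L^4)^{-1},\\[2pt]
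L^2/\log n&\text{if }\log n\ge\alpha^{-1/3}\vee(\alpha L^4)^{-1},
\end{cases}
\end{equation}
with constants depending on $\gamma$ in the first line only. Between the first line and the other two, the sides of (\ref{bounds}) differ by a factor $O(L)$. We have not closed this gap.

\begin{remark}[Comparison with Huber's model]
Both barriers of \cite{DKS} disappear. Error $O(\sqrt L)$ takes time $\poly(d,1/\alpha)$, and the error tends to zero as $n\to\infty$. For fixed $\alpha$, the rate $(\log n)^{-1/2}$ of \cite{KG} persists. What is lost at $\alpha=1/2$ is only the uniqueness of the answer.
\end{remark}

\begin{remark}[The price of consistency]
The two barriers do not fall at the same sample size. Error $C\sqrt L$ needs $\poly(d,1/\alpha)$ observations, whereas error $c\sqrt L$ needs $\exp(\alpha^{-1/4})$ or more. For an accuracy $\epsilon\le1$, the optimal sample size and running time are both
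\[
\exp\Big(\Theta\Big(\frac{\log^2(1/\alpha)}{\epsilon^2}+\frac{1}{\alpha^{1/3}\epsilon^{4/3}}\Big)\Big),
\]
apart from a factor polynomial in $d$. The second term, and with it the plateau in (\ref{rate}), is a high-dimensional effect. It is absent for $d=1$ (Section \ref{sec:dimension}).
\end{remark}

Three new arguments carry the proofs. The first is a filter which forces a moment matrix to have small trace whatever $Q$ is (Lemma \ref{lem:compress}). It replaces the finite rank used in \cite{LL,DK}. The second is a system of quadratic tests which shows that only $O(1/\alpha)$ separated points can resemble a heavy atom (Proposition \ref{prop:prune}). The third is a prior in which many sparse vectors resemble a heavy atom at once (Theorem \ref{thm:lower}).

\subsection{Notation}

The letters $C,c$ and the symbols $\lesssim,\asymp,O(\cdot)$ refer to universal constants. We write $\phi$ for the standard Gaussian density, and $P_m,E_m$ for probability and expectation under $N(m,I)$. The likelihood ratio of $P_m$ to $P_0$ is $\ell_m(x)=e^{\langle m,x\rangle-\|m\|^2/2}$, and $E_0\ell_m^p=e^{p(p-1)\|m\|^2/2}$. A \emph{heavy atom} is a point of $G$-mass at least $\alpha$.

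Running time counts real arithmetic operations, elementary functions and Gaussian draws. A symmetric eigendecomposition is charged polynomial cost. To \emph{estimate} the mean of a statistic is to average it over fresh observations, symmetrizing if the mean is a symmetric matrix. If the second moment of its Euclidean or Frobenius norm is at most $V$, then $V/(\tau^2\delta)$ observations give accuracy $\tau$ with probability $1-\delta$.

\section{A likelihood-based estimator}\label{sec:coarse}

This section attains error $O(\sqrt L)$ in time $\poly(d,1/\alpha)$. The Gaussian form of the outliers enters through a standard device, sometimes called data fission \cite{LDWR}.

\begin{lemma}\label{lem:split}
If $s_1,\dots,s_q>0$ and $\sum_i1/s_i\le1$, then $X\sim N(m,I)$ can be turned into independent \emph{views} $Y_i\sim N(m,s_iI)$ without knowledge of $m$.
\end{lemma}
\begin{proof}
The matrix $S=\mathrm{diag}(s)-\mathbf 1\mathbf 1^\top$ is positive semidefinite by Cauchy--Schwarz. Add to $(X,\dots,X)$ an independent centered Gaussian vector with covariance $S\otimes I$.
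\end{proof}

Until Theorem \ref{thm:coarse}, assume that $\|\theta\|\le R$ for a known $R$. Assume also that each observation consists of four views $X^1,\dots,X^4$, independent with law $N(m,I)$ given $m\sim G$. We will reduce the error to $O(\sqrt L)$ at a cost polynomial in $e^{R^2}$. The constant in the error will not depend on $R$, so the step can be repeated at decreasing noise levels.

\subsection{Compressing a family of features}

Let $F$ be a vector of orthonormal functions in $L^2(P_0)$. Two views give access to $\int(E_mF)(E_mF)^\top G(dm)$, which dominates $\alpha(E_\theta F)(E_\theta F)^\top$. If this matrix had small trace, $E_\theta F$ would lie close to a small leading eigenspace. The trace need not be small, so we use the other two views to reject observations whose mean contributes too much to it.

\begin{lemma}\label{lem:compress}
Let $b\ge2\vee\alpha^{-1}\vee e^{R^2}$ be an integer. Let $F:\R^d\to\R^N$ satisfy $E_0FF^\top=I$, with $N\le b^{128}$. Using $b^{O(1)}$ observations, $b^{O(1)}$ evaluations of $F$ and $\poly(b,d)$ further operations, one can compute an orthogonal projection $\Pi$ of rank $N\wedge b^{126}$ such that
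\[
\|(I-\Pi)E_{\theta/2}F\|\le4/b
\]
with probability at least $1-1/b$.
\end{lemma}

\subsection{A surrogate for the likelihood ratio}

We apply Lemma \ref{lem:compress} to one coordinate after another. This gives a space of polynomial dimension that nearly contains $\sqrt{\ell_\theta}$. Sweeps of this kind appear in tensor train decomposition \cite{Ose}, in implicit moment estimation \cite{LL,DK} and in quantum tomography \cite{Bakshi}. We then approximately maximize the likelihood over sums of squares from this space. The first-order condition, familiar from log-optimal portfolios \cite{BC}, forces the fitted function to be large wherever $\ell_\theta$ is large.

\begin{proposition}\label{prop:surrogate}
Let $\delta\in(0,1/2)$. In time $\poly(d,e^{R^2},1/\alpha,1/\delta)$ one can construct a function $g$, which can be evaluated in the same time, such that with probability at least $1-\delta$
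\begin{equation}\label{eq:g}
1\le g\le e^{R^2}/\delta,\qquad E_0\,g\le3,\qquad P_\theta\{g<\alpha\delta\,\ell_\theta/32\}\le3\delta .
\end{equation}
\end{proposition}

\subsection{Denoising a null observation}

The last two bounds in (\ref{eq:g}) do not involve $R$. They are enough to denoise a single null observation, by averaging the F\"ollmer drift of $g$ (see \cite{Lehec}).

\begin{proposition}\label{prop:denoise}
There is a universal $C_0\ge1$ with the following property. Given $g$ satisfying (\ref{eq:g}) and $X\sim N(\theta,I)$, one can compute, with $\poly(d,e^{R^2},1/\delta)$ operations and evaluations of $g$, a point $\hat\theta$ such that $\|\hat\theta-\theta\|^2\le C_0\log(1/(\alpha\delta))$ with probability at least $1-5\delta$.
\end{proposition}

We now return to the model (\ref{model}), with a single view and no bound on $\theta$.

\begin{theorem}\label{thm:coarse}
Let $\alpha\le1/2$. With $(d/\alpha)^{O(1)}$ observations and operations one can compute
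\begin{enumerate}
\item[(i)] a point which, for each heavy atom $\theta$, is within $C\sqrt L$ of $\theta$ with probability at least $\alpha/2$;
\item[(ii)] a list of at most $4/\alpha$ points which, with probability at least $0.99$, is within $C\sqrt L$ of every heavy atom.
\end{enumerate}
\end{theorem}

\section{Methodology: consistent estimation}\label{sec:fine}

To go below $\sqrt L$ we must deconvolve. Let $J$ be an integer, which will be a small multiple of $\log n$. We allow $e^{O(J)}$ observations and operations.

\subsection{Localizing weights}

The squared distance of a mean from a candidate is nonnegative, and equals zero for the nulls if the candidate is correct. Locating the null is thus a one-sided problem. Carpentier, Delattre, Roquain and Verzelen \cite{CDRV} solved the univariate one-sided problem by applying Chebyshev polynomials to a Laplace transform. We adapt their idea to quadratic forms.

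\begin{lemma}\label{lem:weight}
Let $q$ be an integer with $1\le q\le J/5$. There is a function $W:[0,\infty)\to[0,1]$, depending only on $J$ and $q$, such that
\[
W(u)\ge\tfrac12\quad(u\le1),\qquad W(u)\le Cu^{-3},\qquad W(u)\le e^{-q}e^{-u/(40J^2)}\quad(u\ge880q^2).
\]
Furthermore, let $B\succeq0$, and let $\varrho>0$ satisfy $\varrho\ge\|B\|_\op/J$ and $\varrho\ge\|B\|_F/J^{3/2}$. Then there is a statistic $\hat w$, computable in time $\poly(d,J)$, such that for every $\xi\in\R^d$, with $Y\sim N(\xi,2I)$ and $u=\xi^\top B\xi/\varrho$,
\[
E\,\hat w(Y)=W(u),\qquad E\,\hat w(Y)^2\le e^{CJ}e^{-u/(40J^2)}.
\]
\end{lemma}

\subsection{Pruning a long list}

In the next two propositions we assume
\begin{equation}\label{eq:J}
J\ge J_0,\qquad d\le e^J,\qquad L\le5\log J,
\end{equation}
where $J_0$ is a large universal constant. For a universal constant $K_0\ge1$ fixed in the proof, set
\begin{equation}\label{eq:rho}
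N=\lceil K_0/\alpha\rceil,\qquad q=\lceil\log N\rceil,\qquad \rho=\frac{q^2}{J}+\sqrt{\frac{N}{J^3}},\qquad \delta_*=\frac{\sqrt\rho}{q}.
\end{equation}
Given $N$ separated candidates, we attach to each a weight from Lemma \ref{lem:weight}, chosen so that the $N$ weights have a bounded sum at every point of $\R^d$. Some candidate must then carry less mass than a heavy atom would, and it can be discarded.

\begin{proposition}\label{prop:prune}
Assume (\ref{eq:J}), and let $\mathcal C\subset\R^d$ have at most $e^{2J}$ points. With $e^{O(J)}$ observations and operations one can select fewer than $N$ of them so that, with probability at least $1-e^{-J}$, every heavy atom within $\delta_*$ of $\mathcal C$ is within $C\sqrt\rho$ of a selected point.
\end{proposition}

\subsection{A rate-optimal estimator}

It remains to produce $\mathcal C$, for which a grid would be far too large. We start from Theorem \ref{thm:coarse} and take short random steps. Each step reduces the dimension in the manner of \cite{DIKP}. It then finds a direction by reweighting with a power of a random linear form, a device also used in \cite{BKS}.

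\begin{proposition}\label{prop:search}
Assume (\ref{eq:J}). With $e^{O(J)}$ observations and operations one can compute a point which, for each heavy atom $\theta$, is within $\delta_*$ of $\theta$ with probability at least $e^{-J}$.
\end{proposition}

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that the following holds for all $d\ge1$, $\alpha\le1/2$ and $n\ge(d/\alpha)^C$. In time polynomial in $n$ one can compute a list $\hat\Theta$ of at most $C/\alpha$ points such that, for every $G$, with probability at least $0.99$ every heavy atom $\theta$ satisfies
\[
\dist(\theta,\hat\Theta)^2\le C\min\Big\{L,\ \frac{L^2}{\log n}+\frac1{\sqrt{\alpha\log^3n}}\Big\}.
\]
\end{theorem}

\section{Lower bounds}

The following bound places no restriction on running time, and it allows longer lists.

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ such that the following holds. Let $\alpha\le e^{-8}$ and $n\ge1/\alpha$. Let $K$ be an integer with $\alpha^{-1}\le K\le\alpha^{-2}$, and let $d\ge4K$. For every estimator $\hat\Theta$ with at most $K$ points there are $\theta$ and $Q$ for which, with probability at least $1/2$,
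\[
\dist(\theta,\hat\Theta)^2\ge c\left(\frac{L^2}{\log n}+\log\Big(1+\frac1{\alpha\sqrt{K\log^3n}}\Big)\right).
\]
\end{theorem}

Taking $K\asymp1/\alpha$ gives the left side of (\ref{bounds}). The plateau at $\sqrt L$ persists for lists as long as $\alpha^{-2+\gamma}$, up to $n=\exp(\alpha^{-\gamma/6})$.

The first term comes from matching characteristic functions near the origin, as in \cite{CJ,KG}, now on a ball in dimension about $L$. The second term needs a different construction. Let every coordinate of the mean be $\pm\epsilon$ with probability $s$ and zero otherwise, where $s\gtrsim\alpha$ is itself random. For each $a$, the means whose $a$th coordinate is $\epsilon$ have total mass at least $\alpha$. Among those means, we replace the law of $s$ by one that has the same first $\log n$ moments and an atom at $s=0$. Moment matching of this kind is standard \cite{WY}. The change creates a heavy atom at $\epsilon e_a$ and cannot be detected. Since $a$ is arbitrary, there are $4K$ plausible locations for the null.

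\section{Discussion}

\subsection{Fixed effects}

The results also hold when $\eta_1,\dots,\eta_n$ are deterministic and at least $\alpha n$ of them equal $\theta$, which is the formulation preferred in \cite{KG}. For the upper bound, sample $\lfloor n^{1/3}\rfloor$ indices with replacement. Outside an event of probability $n^{-1/3}$ no index repeats, so the subsample can be coupled with data from (\ref{model}) in which $G$ is the empirical law of the $\eta_j$. The logarithm of the sample size changes by a constant factor. For the lower bound, use the priors of Theorem \ref{thm:lower} with $2\alpha$ in place of $\alpha$. They produce at least $\alpha n$ nulls with probability at least $1-2/(\alpha n)$.

\subsection{The role of the dimension}\label{sec:dimension}

Let $d=1$, and take $B=1$, $\varrho=1/J$ and $q=1$ in Lemma \ref{lem:weight}. If the points $\nu_a$ are $J^{-1/2}$-separated, then $\sum_aW(J(m-\nu_a)^2)\le C$ for all $m$. The pruning procedure of Section \ref{sec:proofsfine} can therefore be run with these weights, on grids of mesh $J^{-1/2}$ around the list of Theorem \ref{thm:coarse}. For $n\ge\alpha^{-C}$ it returns $O(1/\alpha)$ points with error $O((\log n)^{-1/2})$, uniformly in $\alpha$. All the dependence on $\alpha$ in (\ref{rate}) is thus caused by the dimension.

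\subsection{What remains open}

We expect the lower bound in (\ref{bounds}) to be sharp in the crossover window. We do not know whether lists longer than $\alpha^{-2}$ attain $L/\sqrt{\log n}$ for all $n\ge(d/\alpha)^C$. Unknown noise covariance is not treated here. Finally, the exponents in our running times are very large, and the algorithms are not meant for practical use.

\section{Proofs}

\subsection{The likelihood-based estimator}

We use Borell's reverse hypercontractive inequality \cite{Borell} in the following form; see also \cite{MORSS}. If $\xi,\xi'$ are jointly Gaussian, each standard, with $E\xi'\xi^\top=\frac12I$, then for all Borel sets $\mathcal A,\mathcal S$,
\begin{equation}\label{eq:borell}
P\{\xi\in\mathcal A,\ \xi'\in\mathcal S\}\ge P\{\xi\in\mathcal A\}^2\,P\{\xi'\in\mathcal S\}^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:compress}]
\emph{Truncation.} Let $\tilde F=F\,\mathbf 1\{\|F\|^2\le b^{136}\}$ and $z(m)=E_{m/2}\tilde F$. The truncation takes effect with $P_0$-probability at most $b^{-8}$. For a unit vector $u$, H\"older's inequality with norms in $L^p(P_0)$ gives
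\begin{equation}\label{eq:trunc}
|\langle u,E_{\theta/2}F-z(\theta)\rangle|\le\|\langle u,F\rangle\|_2\,\|\ell_{\theta/2}\|_4\,b^{-2}\le e^{3R^2/8}b^{-2}\le1/b .
\end{equation}

\emph{The filter.} A \emph{child} of a vector $x$ is $x/2+(\sqrt3/2)Z$ with $Z$ a fresh standard Gaussian vector. A child of a view has law $N(m/2,I)$. Define
\[
\mathcal S=\{(y,y'):\langle\tilde F(y),\tilde F(y')\rangle>b^{122}\},\qquad \pi(m)=P_{m/2}^{\otimes2}(\mathcal S),\qquad p=b^{-14}.
\]
Draw $p^{-4}=b^{56}$ conditionally independent children of the pair $(X^3,X^4)$. Accept the observation if none of them lies in $\mathcal S$. Let $w(m)$ be the probability of acceptance given $m$. We claim that
\begin{equation}\label{eq:filter}
w(\theta)\ge\tfrac12,\qquad w(m)\|z(m)\|^2\le2b^{122}\quad\text{for all }m .
\end{equation}

Under $P_0^{\otimes2}$, the second moment of $\langle\tilde F(y),\tilde F(y')\rangle$ is $\|E_0\tilde F\tilde F^\top\|_F^2$. This is at most $b^{128}$, because $E_0\tilde F\tilde F^\top\preceq I$. Hence $\pi(0)\le b^{-116}$, and Cauchy--Schwarz gives $\pi(\theta)\le e^{R^2/4}b^{-58}\le b^{-57}$. A union bound yields $w(\theta)\ge1-1/b$.

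Next, $\|z(m)\|^2$ is the mean of $\langle\tilde F(y),\tilde F(y')\rangle$ under $P_{m/2}^{\otimes2}$, so it is at most $b^{122}+b^{136}\pi(m)$. This proves the second claim when $\pi(m)<p$. Suppose $\pi(m)\ge p$. Let $h(x,x')$ be the probability that a child of $(x,x')$ lies in $\mathcal S$. Let $a$ be the probability, given $m$, that $h(X^3,X^4)<p^3$. After centering, a pair and its child have correlation $1/2$, so (\ref{eq:borell}) gives $a^2p^2\le ap^3$. Thus $a\le p$, and
\[
w(m)\le a+(1-p^3)^{p^{-4}}\le p+e^{-1/p}\le2p .
\]
Since $\|z(m)\|^2\le b^{136}$ always, (\ref{eq:filter}) follows.

\emph{The projection.} Let $Y,Y'$ be children of $X^1,X^2$. The statistic $\mathbf 1\{\text{accept}\}\tilde F(Y)\tilde F(Y')^\top$ has norm at most $b^{136}$. By conditional independence of the views, its mean is
\[
M=\int w(m)z(m)z(m)^\top G(dm).
\]
Estimate $M$ to accuracy $b^{-3}$ with probability $1-1/b$, and let $\Pi$ project on the leading $N\wedge b^{126}$ eigenvectors of the estimate. By (\ref{eq:filter}), $\tr M\le2b^{122}$. So all eigenvalues of $M$ after the first $b^{126}$ are at most $b^{-3}$, and Weyl's inequality gives $\|(I-\Pi)M(I-\Pi)\|_\op\le3b^{-3}$. Also $M\succeq\frac\alpha2z(\theta)z(\theta)^\top$. Therefore $\|(I-\Pi)z(\theta)\|^2\le6/b^2$, and (\ref{eq:trunc}) completes the proof.
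\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surrogate}]
\emph{The sweep.} Take $b=\lceil Cde^{R^2}/(\alpha\delta)\rceil$ with $C$ large. Let $h$ be the vector of the first $b^2$ orthonormal Hermite polynomials. Set $F_0=1$. For $j=1,\dots,d$, apply Lemma \ref{lem:compress} to $\bar F_j(x)=F_{j-1}(x)\otimes h(x_j)$. Then put $F_j=U_j^\top\bar F_j$, where the columns of $U_j$ are an orthonormal basis of the range of the resulting projection. Each $F_j$ consists of at most $b^{126}$ orthonormal functions of $x_1,\dots,x_j$, and can be evaluated in time $\poly(b,d)$. All $d$ applications succeed with probability at least $1-d/b\ge1-\delta/2$.

Let $f_j=\prod_{i\le j}\ell_{\theta_i/2}(x_i)$. Let $\Delta_j$ be the $L^2(P_0)$ distance from $f_j/\|f_j\|_2$ to the span of $F_j$. The squared Hermite coefficients of $\ell_a/\|\ell_a\|_2$ are the Poisson$(a^2)$ probabilities. By Markov's inequality, this function is within $|a|/b$ of the span of $h$. So $f_j/\|f_j\|_2$ is within $\Delta_{j-1}+R/b$ of the span of $\bar F_j$. Its coefficient vector in that span is $E_{\theta/2}\bar F_j/\|f_j\|_2$, and $\|f_j\|_2\ge1$. Hence $\Delta_j\le\Delta_{j-1}+(R+4)/b$.

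Now $f_d/\|f_d\|_2=\sqrt{\ell_\theta}$. Write $F=F_d$, and let $r$ be its dimension. We have found a vector $u_\theta$ with $\|u_\theta\|\le1$ such that $f=\langle u_\theta,F\rangle$ satisfies
\begin{equation}\label{eq:approx}
\|f-\sqrt{\ell_\theta}\|_2^2\le d^2(R+4)^2/b^2\le\delta/4 .
\end{equation}

\emph{The likelihood.} For $A\succeq0$ with $\tr A\le1$, define
\[
g_A=1+\|F\|^2/r+F^\top AF,\qquad \Psi(A)=E\log\frac{g_A(X^1)}{g_0(X^1)},\qquad H(A)=E\frac{F(X^1)F(X^1)^\top}{g_A(X^1)} .
\]
Then $0\le\Psi\le\log(1+r)$, and the statistic defining $H(A)$ has norm at most $r$. Start at $A=0$ and repeat the following step. Estimate $H(A)$ to accuracy $1$, and stop if the largest eigenvalue of the estimate is at most $7$. Otherwise let $u$ be a leading unit eigenvector, and replace $A$ by $A'=(1-\eta)A+\eta uu^\top$, where $\eta=1/(2r)$.

With $x=\langle u,F\rangle^2/g_A\in[0,r]$ we have $g_{A'}\ge(1-\eta)(1+\eta x)g_A$. Also $Ex\ge6$ when the estimate is accurate. Thus $\Psi(A')-\Psi(A)\ge-2\eta+\eta Ex/2\ge\eta$. With probability at least $1-\delta/2$ all the estimates are accurate, and the procedure stops after at most $2r\log(1+r)$ updates with $H(A)\preceq8I$. (It is aborted if it runs longer.) In particular, $\alpha E_\theta[f^2/g_A]\le8$.

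Let $g=g_A\wedge(e^{R^2}/\delta)$. The first two bounds in (\ref{eq:g}) are immediate. By Markov's inequality, each of the events
\[
f^2/g_A>8/(\alpha\delta),\qquad (f-\sqrt{\ell_\theta})^2>\ell_\theta/4,\qquad \ell_\theta>e^{R^2}/\delta
\]
has $P_\theta$-probability at most $\delta$. For the second event we used $E_\theta[(f-\sqrt{\ell_\theta})^2/\ell_\theta]=\|f-\sqrt{\ell_\theta}\|_2^2$ and (\ref{eq:approx}). Outside these events, $g\ge\alpha\delta\ell_\theta/32$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:denoise}]
Let $Y_t$ be $tX$ plus an independent Brownian bridge on $[0,1]$. Then $Y_t=t\theta+B_t$ for a standard Brownian motion $B$, and $Y_1=X$. With $Z\sim N(0,I)$, define
\[
H(t,y)=E\,g(y+\sqrt{1-t}\,Z),\qquad v_t=\nabla_y\log H(t,Y_t),\qquad \bar v=2\int_0^{1/2}v_t\,dt .
\]
The process
\[
M_t=H(t,Y_t)\,e^{-\langle\theta,Y_t\rangle+t\|\theta\|^2/2}=E\big[g(X)/\ell_\theta(X)\mid Y_s,\ s\le t\big]
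\]
starts at $E_0g\le3$. Since $H$ solves the backward heat equation, It\^o's formula gives
\[
d\log M_t=\langle v_t-\theta,dB_t\rangle-\tfrac12\|v_t-\theta\|^2dt .
\]
Put $\mathcal I_t=\int_0^t\|v_s-\theta\|^2ds$. It follows that $\sqrt{M_t}\,e^{\mathcal I_t/8}$ is a nonnegative local martingale on $[0,1/2]$. By the conditional Jensen inequality,
\[
E\Big[\sqrt{g(X)/\ell_\theta(X)}\;e^{\mathcal I_{1/2}/8}\Big]\le E\Big[\sqrt{M_{1/2}}\;e^{\mathcal I_{1/2}/8}\Big]\le\sqrt3 .
\]
Together with (\ref{eq:g}), this gives $P\{\mathcal I_{1/2}>u\}\le3\delta+10(\alpha\delta)^{-1/2}e^{-u/8}$. As $\|\bar v-\theta\|^2\le2\mathcal I_{1/2}$, we obtain $\|\bar v-\theta\|^2\le C\log(1/(\alpha\delta))$ with probability at least $1-4\delta$.

To compute $\bar v$, note that
\[
v_t=\frac{E_Z[g(Y_t+\sqrt{1-t}Z)\,Z]}{\sqrt{1-t}\;E_Z[g(Y_t+\sqrt{1-t}Z)]}.
\]
We have $1\le g\le e^{R^2}/\delta$, so $\|v_t\|\le\sqrt2e^{R^2}/\delta$ for $t\le1/2$. Average over polynomially many uniform times in $[0,1/2]$, and evaluate each ratio by Monte Carlo. By Chebyshev's inequality, the result is within $1$ of $\bar v$ with probability at least $1-\delta$. The bridge is needed only at the sampled times.
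\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
(i) Set one observation aside. With probability at least $\alpha$ its mean is $\theta$, and we condition on this event. Let $k$ be the least integer with $4^k\ge8d$. By Lemma \ref{lem:split}, split the observation into independent views $c_{k+1}\sim N(\theta,2I)$ and $Y_i\sim N(\theta,4^iI)$ for $1\le i\le k$. Define
\[
\delta_i=2^{-i}/24,\qquad r_i^2=C_04^i\log(1/(\alpha\delta_i)).
\]
With probability at least $3/4$, $\|c_{k+1}-\theta\|^2\le8d\le r_{k+1}^2$.

For $i=k,\dots,1$, split fresh observations into four views of variance $4^i$. Apply the map $y\mapsto2^{-i}(y-c_{i+1})$ to these views and to $Y_i$. If $\|c_{i+1}-\theta\|\le r_{i+1}$, we are in the setting of Propositions \ref{prop:surrogate} and \ref{prop:denoise}, with $\delta=\delta_i$ and $R^2=4C_0\log(1/(\alpha\delta_{i+1}))$. Note that $Y_i$ is independent of $c_{i+1}$ and of the fresh observations. Undoing the map, we obtain $c_i$ with $\|c_i-\theta\|\le r_i$, except with probability $6\delta_i$. The cost is polynomial in $d$ and $2^i/\alpha$, and $2^i=O(\sqrt d)$. Since $\sum_i6\delta_i\le1/4$, the output $c_1$ is within $r_1=O(\sqrt L)$ of $\theta$ with conditional probability at least $1/2$.

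(ii) Make $T=\lceil16\alpha^{-1}\log(100/\alpha)\rceil$ independent runs of (i). There are at most $1/\alpha$ heavy atoms. By a Chernoff bound, with probability at least $0.99$ each of them has at least $\alpha T/4$ outputs within distance $r_1$. Keep the outputs that have at least $\alpha T/4$ outputs within $2r_1$. Among these, choose a maximal subset with pairwise distances greater than $4r_1$. It has at most $4/\alpha$ points, and it is within $5r_1$ of every heavy atom.
\end{proof}

\subsection{Consistent estimation}\label{sec:proofsfine}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
For $y=\cos^2\vartheta$, the Fej\'er kernel $\Phi_j(y)=\sin^2(j\vartheta)/(j^2\sin^2\vartheta)$ is a polynomial in $y$ of degree $j-1$. On $[0,1]$ it is nonnegative, and
\[
1-j^2(1-y)\le\Phi_j(y)\le1\wedge\frac1{j^2(1-y)} .
\]
Define
\[
W(u)=y\,\Phi_J(y)^3\,\Phi_{\lfloor J/q\rfloor}(y)^q,\qquad y=e^{-u/(40J^2)} .
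\]
The number $x=J^2(1-y)$ lies between $\frac12\min(u/40,J^2)$ and $u/40$. We have $W\ge1-5x$, which gives the first bound. We have $W\le y/x^3$, which gives the second. If $u\ge880q^2$, then $x\ge11q^2$ and $\Phi_{\lfloor J/q\rfloor}\le4q^2/x\le1/e$, which gives the third.

Write $W=\sum_{j=1}^{4J}c_jy^j$. This polynomial is bounded by $1$ on $[0,1]$, so $\sum_j|c_j|\le e^{CJ}$. For $u=\xi^\top B\xi/\varrho$ we have $y^j=e^{-\xi^\top A\xi/2}$ with $A=jB/(20J^2\varrho)$. Here $\|A\|_\op\le1/5$ and $\|A\|_F^2\le J/25$. Let
\[
\hat y_j=\det(I-2A)^{-1/2}\exp\big(-\tfrac12Y^\top A(I-2A)^{-1}Y\big).
\]
Gaussian integration gives $E\hat y_j=y^j$ and
\[
E\hat y_j^2=\det(I-4A^2)^{-1/2}\exp\big(-\xi^\top A(I+2A)^{-1}\xi\big)\le e^{4\|A\|_F^2}y^j\le e^Jy .
\]
Take $\hat w=\sum_jc_j\hat y_j$ and apply Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prune}]
Set $\epsilon^2=16\cdot880\,\rho$. Suppose $\nu_1,\dots,\nu_N$ are pairwise at least $\epsilon$ apart. Define
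\[
v_{ab}=\frac{\nu_b-\nu_a}{\|\nu_b-\nu_a\|},\qquad A_a=\sum_{b\ne a}v_{ab}v_{ab}^\top .
\]
Let $B_a$ be $A_a^{1/2}$ with every eigenvalue above $q^2$ lowered to $q^2$. Then $\|B_a\|_\op\le q^2$ and $\|B_a\|_F^2\le\tr A_a\le N$. By (\ref{eq:J}) we have $q\le6\log J\le J/5$. So Lemma \ref{lem:weight} applies with $\varrho=\rho$. Put
\[
w_a(m)=W(u_a),\qquad u_a=(m-\nu_a)^\top B_a(m-\nu_a)/\rho .
\]
We claim that, for a universal $C_1$ not depending on $K_0$,
\begin{equation}\label{eq:sum}
\sum_{a=1}^Nw_a(m)\le C_1\qquad\text{for all }m\in\R^d .
\end{equation}

Fix $m$, and relabel the points in order of increasing distance from $m$. Fix $a\ge2$ and let $\xi=m-\nu_a$. For $b<a$, the inequality $\|m-\nu_b\|\le\|m-\nu_a\|$ gives $\langle\xi,v_{ab}\rangle\ge\epsilon/2$. Write $\xi=\xi_++\xi_-$, where $\xi_+$ is the projection of $\xi$ on the eigenvectors whose eigenvalues were lowered. Then
\[
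\rho u_a=q^2\|\xi_+\|^2+\xi_-^\top A_a^{1/2}\xi_- .
\]
If $\|\xi_+\|\ge\epsilon/4$, then $u_a\ge880q^2$ and $w_a(m)\le e^{-q}\le1/N$. Otherwise $\langle\xi_-,v_{ab}\rangle\ge\epsilon/4$ for all $b<a$. The matrix $A'=\sum_{b<a}v_{ab}v_{ab}^\top$ satisfies $A'\preceq A_a$ and $\|A'\|_\op\le a-1$. The square root is operator monotone, so
\[
\rho u_a\ge\xi_-^\top(A')^{1/2}\xi_-\ge\frac{\xi_-^\top A'\xi_-}{\sqrt{a-1}}\ge\frac{\epsilon^2\sqrt{a-1}}{16}.
\]
In this case $w_a(m)\le C(a-1)^{-3/2}$. Summing over $a$ proves (\ref{eq:sum}).

Take $K_0=8C_1$. Then some $a$ has $\int w_a\,dG\le\alpha/8$. On the other hand, if $\nu_a$ is within $\delta_*$ of a heavy atom, then $u_a\le1$ at that atom, and $\int w_a\,dG\ge\alpha/2$. Suppose all $N$ integrals are estimated to accuracy $\alpha/8$. Then the point with the smallest estimate is not within $\delta_*$ of any heavy atom.

The algorithm greedily finds a maximal $\epsilon$-separated subset of $\mathcal C$, and returns it if it has fewer than $N$ points. Otherwise it applies the test above to $N$ of these points, deletes the one with the smallest estimate from $\mathcal C$, and starts again. There are at most $e^{2J}$ rounds. By Lemma \ref{lem:weight}, $e^{O(J)}$ observations make all the estimates accurate with probability $1-e^{-J}$. No point within $\delta_*$ of a heavy atom is then deleted, and every remaining point is within $\epsilon$ of the output.
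\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:search}]
Let $\lambda=\log J$, which is large by (\ref{eq:J}). From (\ref{eq:rho}),
\begin{equation}\label{eq:deltastar}
\delta_*^2\ge1/J,\qquad (\alpha J^3)^{-1/2}\le36\lambda^2\delta_*^2 .
\end{equation}
Let $\delta_0=C\sqrt L$ be the error in Theorem \ref{thm:coarse}(i). If $\delta_0\le\delta_*$, that theorem suffices. Otherwise we use the following claim.

\medskip\noindent\emph{Claim.} Given $c\in\R^d$ and $\delta\in[\delta_*,\delta_0]$, one can compute a unit vector $u$ at cost $e^{O(J)}$ with the following property. If $\delta/2\le\|\theta-c\|\le\delta$, then $\langle u,\theta-c\rangle\ge\delta\lambda^{-8}$ with probability at least $e^{-\lambda^{20}}$.

\medskip
Suppose $\|\theta-c\|\le\delta$, and move from $c$ to $c+\delta\lambda^{-8}u$. When the conclusion of the claim holds, the new squared distance to $\theta$ is at most $\delta^2(1-\lambda^{-16})$. The same bound holds for any $u$ when $\|\theta-c\|<\delta/2$. Start from the output of Theorem \ref{thm:coarse}(i) with $\delta=\delta_0$, and multiply $\delta^2$ by $1-\lambda^{-16}$ after each move. After at most $2\lambda^{17}$ moves, $\delta\le\delta_*$. The probability that all moves succeed is at least $\frac\alpha2e^{-2\lambda^{37}}\ge e^{-J}$.

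It remains to prove the claim. Translate so that $c=0$. For an orthogonal projection $\Pi$ of rank $D$, define
\[
\varrho=\delta^2+\sqrt{D/J^3},\qquad w(m)=W(\|\Pi m\|^2/\varrho).
\]
By (\ref{eq:deltastar}), Lemma \ref{lem:weight} applies with $B=\Pi$, and $\varrho\le\delta^2(1+36\lambda^2\sqrt{\alpha D})$. Also $w(\theta)\ge1/2$. Below, the accuracies of all estimates are made to hold together with probability at least $1/2$.

\emph{Reducing the dimension.} Begin with $\Pi=I$, and use $W$ with parameter $1$ in place of $q$. Consider
\[
M=\int w(m)\,\Pi mm^\top\Pi\,G(dm).
\]
It satisfies $M\succeq\frac\alpha2\Pi\theta\theta^\top\Pi$, and $\tr M\le C\varrho$ because $uW(u)\le C$. It is the mean of $\hat w(Y)\,\Pi(Y'Y'^\top-2I)\Pi$, where $Y,Y'$ are views of variance $2$. Given $m$, the second moment of this statistic is at most
\[
Ce^{CJ}e^{-\|\Pi m\|^2/(40J^2\varrho)}(d+\|\Pi m\|^2)^2\le e^{O(J)} .
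\]
Estimate $M$ to accuracy $\tau=\alpha\delta^2/\lambda^2$. Let $\Pi'$, of rank $D'$, project on the eigenvectors of the estimate with eigenvalue above $2\tau$. Then $D'\le\tr M/\tau$ and $\frac\alpha2\|(\Pi-\Pi')\theta\|^2\le3\tau$. That is,
\[
\alpha D'\le C\lambda^4(1+\sqrt{\alpha D}),\qquad \|(\Pi-\Pi')\theta\|^2\le6\delta^2/\lambda^2 .
\]
Replace $\Pi$ by $\Pi'$ and repeat, $\lceil2\lambda\rceil$ times in all. Since $\log d\le e^\lambda$, the final projection satisfies
\[
\alpha D\le C\lambda^8,\qquad D\le J^6,\qquad \varrho\le C\lambda^6\delta^2,\qquad \delta/4\le\|\Pi\theta\|\le\delta .
\]

\emph{Finding a direction.} Now use $W$ with parameter $\lceil\lambda^3\rceil$ in place of $q$. Let $t=\lceil L\rceil+2=O(\lambda)$. Draw $v\sim N(0,\Pi)$, and consider
\[
U=\int w(m)\langle v,m\rangle^{2t-1}\,\Pi m\,G(dm).
\]
This is the mean of $\hat w(Y_0)\langle v,Y_1\rangle\cdots\langle v,Y_{2t-1}\rangle\,\Pi Y_{2t}$, where $Y_0$ is a view of variance $2$ and the others are views of variance $4t$. When $\|v\|\le J^4$, the second moment is $e^{O(J)}$ as above. Estimate $U$ to accuracy $e^{-\lambda^3}$, and let $u$ be the direction of the estimate.

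Write $v=s\bar\theta+v_\perp$, where $\bar\theta=\Pi\theta/\|\Pi\theta\|$ and $v_\perp\perp\bar\theta$. With probability at least $4e^{-\lambda^{20}}$ we have $\lambda^{10}\le s\le\lambda^{10}+1$. Define
\[
\mathcal B=\{m:\|\Pi m\|\le\lambda^7\delta\},\qquad \mathcal A=\{m\in\mathcal B:|\langle v_\perp,m\rangle|\le\lambda^9\delta\}.
\]
By Gaussian tail bounds and Markov's inequality, with probability at least $1/2$ over $v_\perp$ we have both $\|v_\perp\|^2\le4D$ and $G(\mathcal B\setminus\mathcal A)\le8e^{-\lambda^4/2}$. Assume these events, which are independent of $s$. Then $\|v\|\le J^4$.

On $\mathcal B$, the integrand of $U$ has norm $e^{O(\lambda^2)}$. Outside $\mathcal B$, the third bound of Lemma \ref{lem:weight} applies, and the integrand has norm at most $e^{-\lambda^3+O(\lambda^2)}$. So the estimate of $U$ is within $e^{-\lambda^3/2}$ of the integral $U_{\mathcal A}$ taken over $\mathcal A$ alone. Since $\theta\in\mathcal A$,
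\[
V:=\int_{\mathcal A}w(m)|\langle v,m\rangle|^{2t-1}G(dm)\ge\frac\alpha2\Big(\frac{s\delta}4\Big)^{2t-1}\ge e^{-O(\lambda^2)} .
\]
By the choice of $t$, the points with $|\langle v,m\rangle|\le s\delta/8$ contribute at most $V/4$ to $V$. On $\mathcal A$ we have $|\langle v,m\rangle/s-\langle\bar\theta,m\rangle|\le\delta/32$. Hence
\[
\langle\bar\theta,U_{\mathcal A}\rangle\ge V\Big(\frac34\cdot\frac\delta8-\frac\delta{32}\Big)=\frac{V\delta}{16},\qquad \|U_{\mathcal A}\|\le V\lambda^7\delta .
\]
The error $e^{-\lambda^3/2}$ is at most $V\delta/32$, so $\langle u,\bar\theta\rangle\ge1/(64\lambda^7)$. As $u$ lies in the range of $\Pi$, we conclude that $\langle u,\theta\rangle\ge\delta/(256\lambda^7)\ge\delta\lambda^{-8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Under (\ref{eq:J}), let $\mathcal C$ consist of $\lfloor e^{2J}\rfloor$ independent outputs of Proposition \ref{prop:search}, and apply Proposition \ref{prop:prune}. There are at most $J^5$ heavy atoms. So with probability at least $0.99$, each of them is within squared distance $C\rho\lesssim L^2/J+(\alpha J^3)^{-1/2}$ of the resulting list. This procedure uses at most $e^{C_2J}$ observations and operations, for a universal $C_2$.

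Take $J=\lfloor(\log n)/C_2\rfloor$. The first two conditions in (\ref{eq:J}) follow from $n\ge(d/\alpha)^C$ when $C$ is large. If the third fails, then $(\alpha J^3)^{-1/2}\ge\alpha^{-1/5}\gtrsim L$, and Theorem \ref{thm:coarse}(ii) gives the result. If it holds, use whichever of the two estimators has the smaller guarantee.
\end{proof}

\appendix

\section{Proof of the lower bound}

Both terms of Theorem \ref{thm:lower} come from the following reduction. Priors on fewer than $d$ coordinates are extended by zeros.

\begin{lemma}\label{lem:reduce}
Let $N=4K$, and let $\nu_1,\dots,\nu_N$ be pairwise at least $2\Delta$ apart. Suppose $G_0,\dots,G_N$ are probability measures such that, for $a\ge1$,
\[
G_a(\{\nu_a\})\ge\alpha,\qquad \|(G_a-G_0)*\phi\|_1\le\frac1{2n}.
\]
Then for any estimator with at most $K$ points there is an $a\ge1$ such that, under $G_a$, $\dist(\nu_a,\hat\Theta)\ge\Delta$ with probability at least $1/2$.
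\end{lemma}
\begin{proof}
A list is at distance less than $\Delta$ from at most $K$ of the points $\nu_a$. So for some $a$ this event has probability at most $1/4$ under $G_0$. The laws of the sample under $G_0$ and $G_a$ differ by at most $1/4$ in total variation.
\end{proof}

\subsection{The first term}

Let $D=\lfloor L/8\rfloor\ge1$, $T^2=8\log(4n)$ and $R=D/T$. We work in $\R^D$, and write $\mathbb B_T$ for the centered ball of radius $T$. Let $f_1,f_2$ be the inverse Fourier transforms of the indicators of $\mathbb B_{2T}$ and $\mathbb B_T$. The real function $\kappa=(2\pi)^Df_1f_2/|\mathbb B_T|$ has Fourier transform $\mathbf 1_{\mathbb B_{2T}}*\mathbf 1_{\mathbb B_T}/|\mathbb B_T|$, which equals $1$ on $\mathbb B_T$. In particular, $\int\kappa=1$.

The function $\kappa$ is entire. Cauchy--Schwarz and Plancherel's theorem give
\[
\int|\kappa(x+z)|\,dx\le2^{D/2}e^{3T\|z\|},\qquad z\in\mathbb C^D .
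\]
Let $\bar\kappa(x)$ be $4^D$ times the average of $|\kappa|$ over the ball in $\mathbb C^D$ with center $x$ and radius $2R$. Since $|\kappa|$ is subharmonic, $|\kappa(x-\nu)|\le\bar\kappa(x)$ whenever $\|\nu\|\le R$. Moreover,
\[
\int\bar\kappa\le4^D2^{D/2}e^{6D}\le e^{8D}\le1/\alpha .
\]
Let $G_0$ have density proportional to $\bar\kappa$. For every $\nu\in\mathbb B_R$, it follows that
\[
G_\nu=G_0+\alpha\big(\delta_\nu-\kappa(\cdot-\nu)\big)
\]
is a probability measure with mass $\alpha$ at $\nu$.

Let $\psi$ be the $L^2$ projection of $\sqrt\phi$ on the frequencies in $\mathbb B_{T/2}$. Then
\[
\|\sqrt\phi-\psi\|_2^2=P\{\chi^2_D>T^2\}\le2^{D/2}e^{-T^2/4}.
\]
The Fourier transform of $\psi^2$ is supported in $\mathbb B_T$, so $(\delta_0-\kappa)*\psi^2=0$. Therefore
\[
\|(G_\nu-G_0)*\phi\|_1\le\alpha(1+2^{D/2})\|\phi-\psi^2\|_1\le4\alpha2^De^{-T^2/8}\le\frac1{4n}.
\]
By volume comparison, $\mathbb B_R$ contains $N$ points that are pairwise at least $N^{-1/D}R$ apart. Since $N\le4\alpha^{-2}$ and $D\ge L/16$, this distance is at least $cL/\sqrt{\log n}$. Lemma \ref{lem:reduce} gives the first term.

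\subsection{The second term}

Let $J=\lceil\log(4n)\rceil$. If $\alpha J>10^{-3}$, the second term is $O(1/J)$ and is dominated by the first. So assume $\alpha J\le10^{-3}$. Set
\[
\beta=12\alpha,\qquad S=\beta J^2,\qquad M=\lceil S\rceil,\qquad r=e^3S,
\]
and define $\epsilon>0$ by
\begin{equation}\label{eq:eps}
2r^2(\cosh\epsilon^2-1)=J/N .
\end{equation}
Our assumptions give $\beta\le1$, $r\le J/4$ and $J/N\le1/4$.

\emph{Two laws with matching moments.} Let $\mathcal T$ be the Chebyshev polynomial of degree $J$ for the interval $[\beta,S]$, with extremal points $x_0,\dots,x_J$. Lagrange interpolation gives numbers $c_i$ such that $p(0)=\sum_ic_ip(x_i)$ for all polynomials $p$ of degree at most $J$. The signs of the $c_i$ alternate, as do the values $\mathcal T(x_i)=\pm1$. Thus
\[
\sum_i|c_i|=|\mathcal T(0)|=\cosh\big(2J\operatorname{artanh}(1/J)\big)\le5 .
\]
Since $\sum_ic_i=1$, the positive parts satisfy $\Sigma:=\sum_ic_i^+\le3$. The probability measures
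\[
\pi_0=\frac1\Sigma\sum_ic_i^+\delta_{x_i},\qquad \pi_1=\frac1\Sigma\Big(\delta_0+\sum_ic_i^-\delta_{x_i}\Big)
\]
have the same first $J$ moments. The first is supported on $[\beta,S]$, and the second has mass at least $1/3$ at zero.

\emph{The priors.} For $z\in\mathbb C$, define complex measures on $\R$ by
\[
q_z=\Big(1-\frac zM\Big)\delta_0+\frac z{2M}(\delta_\epsilon+\delta_{-\epsilon}),\qquad Q_z=q_z^{*M},\qquad H_z=\frac1z\Big(Q_z-\big(q_z-\tfrac z{2M}\delta_\epsilon\big)^{*M}\Big).
\]
For $0<s\le M$, $Q_s$ is the law of a lazy random walk with $M$ steps. The measure $sH_s$ is the part of that law in which some step equals $+\epsilon$, so $0\le sH_s\le Q_s$. Telescoping the difference shows that $H_z$ is a polynomial in $z$, that $H_0=\frac12\delta_\epsilon$, and that $H_z$ has total variation norm at most $e^{2|z|}$.

Let $\Gamma_a(z)$ be the product measure on $\R^N$ with $H_z$ in coordinate $a$ and $Q_z$ in the other coordinates. Define
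\[
G_0=\int Q_s^{\otimes N}\,\pi_0(ds),\qquad G_a'=G_0+\beta\int\Gamma_a(s)\,(\pi_1-\pi_0)(ds).
\]
On the support of $\pi_0$ we have $\beta H_s\le Q_s$. Hence $G_a'$ is a nonnegative measure. It has mass at least $\beta/6=2\alpha$ at $\nu_a=\epsilon e_a$.

\emph{Indistinguishability.} Let $|z|=r$, and let $m_k$ be the $k$th moment of $Q_z$. By Cauchy--Schwarz and the Hermite expansion,
\[
\|Q_z*\phi\|_1^2\le\int\frac{|Q_z*\phi|^2}{\phi}=\sum_{k\ge0}\frac{|m_k|^2}{k!}.
\]
If $M=1$, the sum equals $1+r^2(\cosh\epsilon^2-1)$. If $M\ge2$, then $r\ge M$. In that case the Taylor coefficients in $t$ of the generating function $(1+\frac zM(\cosh\epsilon t-1))^M$ are bounded in modulus by those of $e^{r\epsilon^2t^2/2}$. The sum is then at most $(1-r^2\epsilon^4)^{-1/2}$, where $r^2\epsilon^4\le J/N\le1/4$ by (\ref{eq:eps}). In both cases the sum is at most $e^{J/N}$. Consequently
\[
\|\Gamma_a(z)*\phi\|_1\le e^{2r}e^{J/2}\le e^J\qquad\text{for }|z|=r .
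\]

Now $z\mapsto\Gamma_a(z)*\phi$ is a polynomial with values in $L^1$. By Cauchy's estimates, its terms of degree above $J$ have total norm at most $e^J\sum_{j>J}e^{-3j}\le e^{-2J}$ on $[0,S]$. The terms of lower degree are annihilated by $\pi_1-\pi_0$. So $\|(G_a'-G_0)*\phi\|_1\le2e^{-2J}$, and in particular the total mass of $G_a'$ is within $2e^{-2J}$ of $1$. Let $G_a$ be $G_a'$ normalized to a probability measure. Then
\[
G_a(\{\nu_a\})\ge\alpha,\qquad \|(G_a-G_0)*\phi\|_1\le4e^{-2J}\le\frac1{2n}.
\]

The points $\nu_a$ are $\sqrt2\,\epsilon$ apart. By (\ref{eq:eps}), $\cosh\epsilon^2-1=c/(K\alpha^2J^3)$. Since $\operatorname{arccosh}(1+y)\ge\log(1+\sqrt y)$,
\[
\epsilon^2\gtrsim\log\Big(1+\frac1{\alpha\sqrt{K\log^3n}}\Big).
\]
Lemma \ref{lem:reduce} gives the second term. The larger of the two terms is at least half their sum, which proves Theorem \ref{thm:lower}. \qed

\begin{thebibliography}{99}
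\small
\bibitem{Bakshi} A. Bakshi, J. Bostanci, W. Kretschmer, Z. Landau, J. Li, A. Liu, R. O'Donnell and E. Tang. Learning the closest product state. \emph{STOC}, 2025.
\bibitem{BKS} B. Barak, P. Kothari and D. Steurer. Quantum entanglement, sum of squares, and the log rank conjecture. \emph{STOC}, 2017.
\bibitem{BC} R. Bell and T. Cover. Competitive optimality of logarithmic investment. \emph{Math. Oper. Res.} 5, 1980.
\bibitem{Borell} C. Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180, 1982.
\bibitem{BLP} E. Boyle, Y. Li and J. Pritchard. An expanded view of complex traits: from polygenic to omnigenic. \emph{Cell} 169, 2017.
\bibitem{CJ} T. T. Cai and J. Jin. Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} 38, 2010.
\bibitem{CDRV} A. Carpentier, S. Delattre, E. Roquain and N. Verzelen. Estimating minimum effect with outlier selection. \emph{Ann. Statist.} 49, 2021.
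\bibitem{CSV} M. Charikar, J. Steinhardt and G. Valiant. Learning from untrusted data. \emph{STOC}, 2017.
\bibitem{DIKL} I. Diakonikolas, G. Iakovidis, D. Kane and S. Liu. Sample complexity bounds for robust mean estimation with mean-shift contamination. arXiv:2602.22130, 2026.
\bibitem{DIKP} I. Diakonikolas, G. Iakovidis, D. Kane and T. Pittas. Efficient multivariate robust mean estimation under mean-shift contamination. arXiv:2502.14772, 2025.
\bibitem{DK} I. Diakonikolas and D. Kane. Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669, 2024.
\bibitem{DKS} I. Diakonikolas, D. Kane and A. Stewart. List-decodable robust mean estimation and learning mixtures of spherical Gaussians. \emph{STOC}, 2018.
\bibitem{DD} Do Ngoc Tuan and Dao Quang Hiep. Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890, 2026.
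\bibitem{Efron04} B. Efron. Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. \emph{J. Amer. Statist. Assoc.} 99, 2004.
\bibitem{Efron08} B. Efron. Microarrays, empirical Bayes and the two-groups model. \emph{Statist. Sci.} 23, 2008.
\bibitem{JC} J. Jin and T. T. Cai. Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. \emph{J. Amer. Statist. Assoc.} 102, 2007.
\bibitem{KKLZ} A. Kalavasis, P. Kothari, S. Li and M. Zampetakis. Learning mixture models via efficient high-dimensional sparse Fourier transforms. arXiv:2601.05157, 2026.
\bibitem{KG} S. Kotekal and C. Gao. Optimal estimation of the null distribution in large-scale inference. arXiv preprint, 2024.
\bibitem{Lehec} J. Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.
\bibitem{LDWR} J. Leiner, B. Duan, L. Wasserman and A. Ramdas. Data fission: splitting a single data point. \emph{J. Amer. Statist. Assoc.} 120, 2025.
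\bibitem{LL} J. Li and A. Liu. Clustering mixtures with almost optimal separation in polynomial time. \emph{STOC}, 2022.
\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. Steif and B. Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154, 2006.
\bibitem{Ose} I. Oseledets. Tensor-train decomposition. \emph{SIAM J. Sci. Comput.} 33, 2011.
\bibitem{WCG} Q. Wang, S. Chai and C. Gao. Adaptive confidence intervals in Efron's Gaussian two-groups model. arXiv:2604.26992, 2026.
\bibitem{WY} Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.} 47, 2019.
\end{thebibliography}

\end{document}
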